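\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\nabla}
\newcommand{\gz}{\nabla_{x,z}}
\newcommand{\Dz}{\Delta_{x,z}}
\newcommand{\pd}{\partial}
\newcommand{\di}{\operatorname{div}}
\newcommand{\col}[1]{\langle #1\rangle}

\begin{document}
\title{A quantitative squeezing property for the 3D viscous\\
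primitive equations and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the periodic 3D viscous primitive equations with rotation, buoyancy and
square integrable sources. We prove that the Ladyzhenskaya squeezing property holds,
at an explicit time, with at most $e^{C\cG}$ modes for large Grashof number $\cG$.
We also show that $c\,\cG^3$ modes can be necessary. The upper bound rests on a new
a priori estimate whose exponent is linear in the $L_2$ norm of the data; the best
exponent known before was quadratic. As applications we obtain (i) the upper bound
$e^{C\cG}$ for the dimension of the global attractor, and examples where this dimension
exceeds $c\,\cG^2$, (ii) the same upper bound for the number of determining modes, and
(iii) finiteness of all $H^1$ moments and of the second $H^2$ moment of stationary
measures under white noise forcing.
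\end{abstract}

\section{Introduction}
Let $\cO=\T^2\times(-L_3/2,L_3/2)$, where $\T^2$ is the torus with periods $L_1,L_2$.
Points of $\cO$ are written as $(x,z)$. The symbols $\g$, $\di$, $\Delta$ refer to the
horizontal variable $x$, and $\gz$, $\di_{x,z}$, $\Dz$ to all three variables.
The primitive equations of the ocean for the velocity $u=(v;w)$, $v=(v^1;v^2)$,
the pressure $P$ and the buoyancy $b$ are
\begin{equation}\label{pe}
\begin{gathered}
v_t+u\cdot\gz v-\nu\Dz v+fv^\perp+\g P=G_f,\\
\pd_zP=b,\qquad \di v+\pd_zw=0,\\
b_t+u\cdot\gz b-\nu\Dz b=G_b .
\end{gathered}
\end{equation}
Here $\nu>0$, $f\in\R$ and $v^\perp=(-v^2;v^1)$. We work in the setting of
\cite{petcu,Chu}: all unknowns are periodic in $(x,z)$, the functions $v,P$ are even
in $z$, the functions $w,b$ are odd in $z$, and $v$ has zero mean.
The box is fixed, and the size of the sources is measured by the Grashof number
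\[
\cG=\big(\nu^{-4}\|G_f\|_{L_2}^2+\nu^{-6}\|G_b\|_{L_2}^2\big)^{1/2}.
\]

Global well-posedness in $H^1$ is due to Cao and Titi \cite{CaoTiti}, see also
\cite{kobelkov,kuka,petcu}, and the global attractor was constructed by Ju \cite{ju}.
Chueshov \cite{Chu} proved that \eqref{pe} has the squeezing property in the sense of
Ladyzhenskaya \cite{lad}, provided the sources are in $H^1$ and their vertical
derivatives are in $L_6$. This property says that, on an absorbing set, the part of the
difference of two solutions beyond the first $N$ modes becomes smaller than a fixed
fraction of the initial difference. He deduced that the attractor is finite-dimensional,
that finitely many modes are determining, and that a kick model is ergodic.
Finite dimensionality was later extended to other boundary conditions and to sources in
$L_2$ \cite{JuTemam,ju15}; see also \cite{ju17} for absorbing sets in $H^2$ and
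\cite{petcu12} for determining modes, nodes and volumes. Mixing is now known for bounded
noise \cite{Boulvard,BGN} and for degenerate white noise \cite{LLL}.

The number of modes which such arguments produce is governed by the size of the absorbing
set in $H^1$ or $H^2$. The classical bounds for these norms are at least doubly
exponential in the data; see the review in \cite{Kash}. The best bound we know of is that
of Kashiwabara \cite{Kash}. For the unforced velocity equations he estimates the $H^1$
norm by $\exp(C\|v_0\|_{L_2}^2)$ times a polynomial in $\|v_0\|_{H^1}$ and
$\|\pd_zv_0\|_{L_3}$. The square in the exponent is a real obstacle when the force is a
white noise, because then the $L_2$ norm has only Gaussian tails. Accordingly, the known
results in strong norms are logarithmic moments \cite{GKVZ}, moments of small order
\cite{LLL}, and integrability of $\gz u$ in $L_p$ for $p<4/3$ \cite{Agresti}.
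In \cite[Section~1.1]{Agresti} the last property was expected to fail for $p=2$.

Our goal is to make the theorem of \cite{Chu} quantitative, with a bound that passes this
quadratic threshold. For the full system \eqref{pe} with sources in $L_2$ we bound the
$H^2$ norm at positive times by the exponential of the \emph{first} power of the $L_2$
norms of the data (Theorem~\ref{th:ball}). This gives squeezing with at most
\[
(2+|f|/\nu)^{C}e^{C\cG}
\]
modes (Theorem~\ref{th:main}), and the same bound for the dimension of the attractor and
for the number of determining modes. It also gives all polynomial moments in $H^1$ for the
white noise model, and shows that for sufficiently regular noise the case $p=2$ above does
hold (Corollary~\ref{co:mom}). In the other direction, squeezing may require $c\,\cG^3$
modes (Theorem~\ref{th:low}). We do not know whether there is a polynomial upper bound.

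The main new step is Proposition~\ref{pr:L4}. Let $R$ be the energy norm of the velocity.
The usual estimates in $L_4$ or $L_6$ use the two-dimensionality of the pressure together
with the Gronwall lemma, and cost at least $e^{CR^2}$. We work instead in $L_{2+\eps}$.
There the pressure term carries a factor $\eps$, and viscosity absorbs it if
$\eps\le c/R$. The gain of $\eps$ is a hydrostatic analogue of the stability of the Hodge
decomposition under power-type perturbations, due to Iwaniec and Sbordone \cite{IS}.
The $L_{2+\eps}$ bound shows that little energy lies where the velocity is very large, and
this in turn allows us to double $\eps$. We reach $\eps=2$ after about $\log R$ steps, at a
total cost $e^{CR}$. The passage from $L_4$ to $H^2$ is then arranged so that it loses
only powers.

Section~\ref{sect2} fixes the functional setting. The results are stated in
Section~\ref{sect3} and proved in Section~\ref{sect4}. The Appendix contains two
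classical tools.

\section{Preliminaries}\label{sect2}
The substitution $v(t)=\nu v'(\nu t)$, $b(t)=\nu^2b'(\nu t)$ replaces
$(\nu,f,G_f,G_b)$ by $(1,f/\nu,G_f/\nu^2,G_b/\nu^3)$. Hence from now on $\nu=1$.
Unless stated otherwise, $C$ and $c$ are positive constants which depend only on
$L_1,L_2,L_3$.

The measures on $\cO$ and $\T^2$ are normalized to have mass one. We write
$\|\cdot\|_p$ for the norm in $L_p$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and
the inner product in $L_2$. Put
\[
\bar\phi=\frac1{L_3}\int_{-L_3/2}^{L_3/2}\phi\,dz,\qquad
\col{\phi}=\Big(\overline{|\phi|^2}\Big)^{1/2},\qquad
I\phi=\int_0^z\phi\,dz' .
\]
Then $|I\phi|\le C\col\phi$, $|\g\col\phi|\le\col{\g\phi}$, and
$\|\col\phi\|_p\le\|\phi\|_p$ for $p\ge2$. For an interval $J$ of length at most one let
\[
\cE(J)=C(J;L_2)\cap L_2(J;H^1),\qquad
\|\phi\|_{\cE(J)}^2=\sup_J\|\phi\|^2+\int_J\|\gz\phi\|^2dt .
\]
The Minkowski inequality and the embedding $H^{1/2}(\T^2)\subset L_4(\T^2)$ give
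\begin{equation}\label{lady}
\|\col\phi\|_4^2\le C\|\phi\|_{H^{1/2}}^2\le C\|\phi\|\,\|\phi\|_{H^1},\qquad
\int_J\|\col\phi\|_4^4\,dt\le C\|\phi\|^4_{\cE(J)} .
\end{equation}

Let $W_s$ be the space of periodic pairs $U=(v;b)\in H^s$ with zero mean such that $v$ is
even in $z$, $b$ is odd in $z$, and $\di\bar v=0$. The operator $A=-\Dz$ is positive and
self-adjoint in $W_0$, and we set $\|U\|_{W_s}=\|A^{s/2}U\|$. Its eigenvalues
$\la_1\le\la_2\le\dots$ satisfy $cN^{2/3}\le\la_N\le CN^{2/3}$. By $P_N$ we denote the
orthoprojector onto the span of the first $N$ eigenfunctions, and $Q_N=1-P_N$.

In \eqref{pe} we have $w=-I\di v$ and $P=p(x,t)+Ib$. Let $\Pi$ be the orthoprojector
onto $W_0$. For $U=(v;b)$ and $u=(v;-I\di v)$ put
\[
B(U,U_*)=\Pi\,[u\cdot\gz U_*],\qquad \cL U=\Pi\,(fv^\perp+\g Ib;\,0).
\]
With $G=(G_f;G_b)\in W_0$, so that $\cG=\|G\|$, the problem takes the form
\begin{equation}\label{abs}
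U_t+AU+B(U,U)+\cL U=G,\qquad U(0)=U_0 .
\end{equation}
We have $(B(U,U_*),U_*)=0$. Since $|w|\le C\col{\g v}$, the Sobolev embeddings and
\eqref{lady} yield
\begin{equation}\label{bil}
\|B(U,U_*)\|\le C\|U\|_{W_{3/2}}\|U_*\|_{W_{3/2}},\qquad
\|\cL U\|\le C(1+|f|)\|U\|_{W_1}.
\end{equation}
A solution on $[0,T]$ is called strong if it belongs to $C([0,T];W_1)\cap L_2(0,T;W_2)$.
By \eqref{bil}, its time derivative is in $L_2(0,T;W_0)$.

\begin{proposition}[\cite{petcu}; {\cite[Proposition 2.1]{Chu}}]\label{pr:wp}
For $G\in W_0$ and $U_0\in W_1$ problem \eqref{abs} has a unique global strong solution
$U(t)=S_tU_0$. The maps $S_t$ form a continuous semigroup in $W_1$.
\end{proposition}

We shall also need the following linear estimates. It is essential that their constants
do not depend on the drift. The proof is recalled in the Appendix.

\begin{lemma}\label{le:lin}
Let $J=[0,T]$, $T\le1$. Let $u$ be periodic, $\di_{x,z}u=0$ and
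$\sup_z|u|\in L_4(J\times\T^2)$. For $\theta_0\in L_2(\cO)$ and $g,F\in L_2(J\times\cO)$
the periodic problem
\begin{equation}\label{lin}
\theta_t+u\cdot\gz\theta-\Dz\theta=g+\di_{x,z}F,\qquad\theta(0)=\theta_0,
\end{equation}
has a unique solution in $\cE(J)$, and
\begin{align}
\|\theta\|_{\cE(J)}^2&\le C\|\theta_0\|^2+C\int_J\big(\|g\|^2+\|F\|^2\big)dt,\label{lin1}\\
\|\theta(t)\|_\infty&\le Ct^{-3/4}\|\theta_0\|+C\sup_J\big(\|g\|+\|F\|_{7/2}\big),
\qquad 0<t\le T.\label{lin2}
\end{align}
\end{lemma}

The velocity of a strong solution is an admissible drift. This follows from \eqref{lady},
because $\sup_z|u|\le C(\col v+\col{\gz v})$.

\section{Results}\label{sect3}
Our first result bounds strong norms in terms of the $L_2$ norms of the data.

\begin{theorem}[Size of the Absorbing Ball]\label{th:ball}
Let $G\in W_0$. For all $U_0\in W_1$ and $t>0$,
\begin{equation}\label{ball}
\|S_tU_0\|_{W_2}\le\big(2+|f|+t^{-1}\big)^{C}
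\exp\big\{C\big(\cG+e^{-ct}\|U_0\|\big)\big\}.
\end{equation}
There is a forward invariant set $\sD$ which absorbs every $L_2$-bounded subset of $W_1$
and on which $\|U\|_{W_2}\le(2+|f|)^Ce^{C\cG}$.
\end{theorem}

In particular $\sD$ is relatively compact in $W_1$, and it contains the global attractor
$\Ac$ of $(S_t,W_1)$. The next theorem is our main result.

\begin{theorem}[Quantitative Squeezing]\label{th:main}
There is $C_*=C_*(L_1,L_2,L_3)$ with the following property. Let $G\in W_0$ and
\[
\al=(2+|f|)^{C_*}e^{C_*\cG}.
\]
Then for all $U,U_*\in\sD$, $t\ge0$ and $N\ge1$,
\begin{align}
\|S_tU-S_tU_*\|_{W_1}&\le e^{\al t/4}\|U-U_*\|_{W_1},\label{lip}\\
\|Q_N[S_tU-S_tU_*]\|_{W_1}&\le
\Big[e^{-\la_{N+1}t/2}+\Big(\frac{\al}{\la_{N+1}}\Big)^{1/4}e^{\al t/4}\Big]
\|U-U_*\|_{W_1}.\label{sq0}
\end{align}
In particular, for every $q\in(0,1)$ the inequality
\begin{equation}\label{sq}
\|Q_N[S_TU-S_TU_*]\|_{W_1}\le q\,\|U-U_*\|_{W_1}
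\end{equation}
holds on $\sD$ with $T=1/\al$ and some $N\le(2+|f|)^Ce^{C\cG}q^{-6}$.
\end{theorem}

\begin{remark}
For any prescribed $T>0$ the bracket in \eqref{sq0} tends to zero as $N\to\infty$.
Thus we recover the squeezing theorem of \cite{Chu} without its smoothness assumptions on
the sources. The value of $N$ obtained in this way involves $e^{\al T}$. The single
exponential bound refers to $T=1/\al$, which is all that the applications need.
\end{remark}

The next two corollaries follow by the arguments of \cite{lad,Chu}. In both of them $N$
is the number given by Theorem~\ref{th:main} for $q=1/8$ and $T=1/\al$.

\begin{corollary}[Dimension]\label{co:dim}
The fractal dimension of $\Ac$ in $W_1$ is at most $CN\le(2+|f|)^Ce^{C\cG}$.
\end{corollary}
\begin{proof}
Let $X\subset\Ac$ have diameter at most $r$. Then $Q_NS_TX$ has diameter at most $r/8$.
The set $P_NS_TX$ has diameter at most $2r$, so it can be split into $C^N$ parts of
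diameter at most $r/4$. Hence $S_TX$ is a union of at most $C^N$ subsets of $\Ac$ of
diameter at most $r/2$. Since $S_T\Ac=\Ac$, for each $n$ the attractor is covered by
$C^{nN}$ sets of diameter at most $2^{-n}\operatorname{diam}\Ac$.
\end{proof}

\begin{corollary}[Determining Modes]
If $U,U_*\in W_1$ and $P_N[S_tU-S_tU_*]\to0$ as $t\to\infty$, then
$\|S_tU-S_tU_*\|_{W_1}\to0$. Thus $(2+|f|)^Ce^{C\cG}$ modes are determining.
\end{corollary}
\begin{proof}
We may assume that $U,U_*\in\sD$. By \eqref{sq}, the numbers
$d_n=\|S_{nT}U-S_{nT}U_*\|_{W_1}$ satisfy $d_{n+1}\le d_n/8+o(1)$. So $d_n\to0$,
and \eqref{lip} covers the intermediate times.
\end{proof}

Neither the dimension nor the number of modes in \eqref{sq} can grow slowly with $\cG$.

\begin{theorem}[Lower Bounds]\label{th:low}
For every $f\in\R$ there are a smooth $G^0\in W_0$ with $\|G^0\|=1$ and a constant
$c_f>0$ such that the following holds for $G=\cG G^0$ and all large $\cG$.
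\begin{itemize}
\item The Hausdorff and fractal dimensions of $\Ac$ are at least $c_f\,\cG^2$.
\item If \eqref{sq} holds on $\Ac$ for some $T>0$ and $q<1$, then $N\ge c_f\,\cG^3$.
\end{itemize}
\end{theorem}

Finally we consider the random model
\begin{equation}\label{sde}
dU+[AU+B(U,U)+\cL U]\,dt=G\,dt+dZ,
\end{equation}
where $G\in W_0$ and $Z$ is a Wiener process with values in $W_4$. We assume neither
smallness nor nondegeneracy of the noise. This equation defines a Markov process in $W_1$
(see Section~\ref{sect:mom}).

\begin{corollary}[Moments]\label{co:mom}
There are $\delta,C'>0$, depending on the box, on $f$, $\cG$ and the law of $Z$, such that
for $U_0\in W_1$ and $t\ge1$ the quantity
$X_t=\|U(t)\|_{W_1}+\int_{t-1/4}^t\|U\|_{W_2}^2ds$ satisfies
\begin{equation}\label{mom}
\mathbb E\exp\{\delta\log^2(1+X_t)\}\le C'\big(1+e^{-t}e^{C'\|U_0\|^2}\big).
\end{equation}
Every stationary probability measure $\mu$ of \eqref{sde} on $W_1$ satisfies
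\[
\int\Big[\exp\{\delta\log^2(1+\|U\|_{W_1})\}+\|U\|_{W_2}^2\Big]\mu(dU)<\infty .
\]
In particular, $\int\|U\|_{W_1}^k\,d\mu<\infty$ for all $k\ge1$, and
$\int\|\gz u\|^2d\mu<\infty$ for the full velocity $u=(v;w)$.
\end{corollary}

\begin{remark}
When the buoyancy is absent, the proof of this corollary does not use the evenness of $v$.
It therefore applies also to the model of \cite{Agresti} with noise in $H^4$.
\end{remark}

\section{Proofs}\label{sect4}

\subsection{Preliminary a priori estimates}

\subsubsection{Energy estimate}
Testing the two equations in \eqref{abs} with $v$ and $b$ gives
\[
\frac d{dt}\|v\|^2+\|\gz v\|^2\le C\|G_f\|^2+C\|b\|^2,\qquad
\frac d{dt}\|b\|^2+\|\gz b\|^2\le C\|G_b\|^2 .
\]
For a large constant $\kappa$ the function $E=\|v\|^2+\kappa\|b\|^2$ therefore satisfies
\begin{equation}\label{en0}
E'+\|U\|_{W_1}^2\le C\cG^2 .
\end{equation}
By the Poincar\'e inequality,
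\begin{equation}\label{en}
\|U\|_{\cE([t,t+1])}\le C\big(e^{-ct}\|U_0\|+\cG\big),\qquad t\ge0 .
\end{equation}

\subsubsection{The pressure term}
Let $y=(y^1;y^2)\in H^2(\cO)$ be periodic with $\di\bar y=0$. We define $p_0$, with zero
mean on $\T^2$, and the quantities $m$, $D_\eps$ by
\begin{equation}\label{p0}
-\Delta p_0=\sum_{i,j=1}^2\pd_i\pd_j\overline{y^iy^j},\qquad m=\col y,\qquad
D_\eps=\int_\cO|y|^\eps|\gz y|^2 .
\end{equation}
In this and the next subsection $0<\eps\le2$, and \emph{all constants are independent
of $\eps$}. Put $r=4+\eps$ and $d=(\overline{|y|^\eps|\g y|^2})^{1/2}$, so that
$\|d\|^2\le D_\eps$. The Cauchy--Schwarz and Jensen inequalities in $z$ give
\begin{equation}\label{md}
m|\g m|\le\overline{|y||\g y|}\le m^{1-\eps/2}d,\qquad\text{hence}\qquad
m^{\eps/2}|\g m|\le d .
\end{equation}

\begin{lemma}\label{le:press}
$\displaystyle\Big|\int_\cO\g p_0\cdot|y|^\eps y\Big|\le C\eps\,D_\eps^{1/2}\|m\|_r^{r/2}$.
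\end{lemma}
\begin{proof}
The exponents $r/2$ and $r/3$ stay in a compact subset of $(1,\infty)$. By the
Calder\'on--Zygmund inequality on $\T^2$, \eqref{md} and the H\"older inequality,
\begin{equation}\label{cz}
\|p_0\|_{r/2}\le C\|m\|_r^2,\qquad
\|\g p_0\|_{r/3}\le C\|m^{1-\eps/2}d\|_{r/3}\le C\|m\|_r^{1-\eps/2}\|d\| .
\end{equation}
Since $\frac2r+\frac\eps{2r}+\frac12=1$ and $\frac3r+\frac{1+\eps}r=1$, it follows that
\begin{equation}\label{two}
\int_{\T^2}|p_0|m^{\eps/2}d+\int_{\T^2}|\g p_0|m^{1+\eps}\le C\|d\|\,\|m\|_r^{r/2}.
\end{equation}
If $1\le\eps\le2$, we integrate by parts in $x$ and use \eqref{two} together with
\[
\overline{|\di(|y|^\eps y)|}\le C\,\overline{|y|^\eps|\g y|}\le Cm^{\eps/2}d .
\]

Let $\eps<1$. As $p_0$ and $m$ do not depend on $z$,
\[
\int_\cO\g p_0\cdot|y|^\eps y
=\int_{\T^2}\g p_0\cdot\overline{(|y|^\eps-m^\eps)y}+\int_{\T^2}\g p_0\cdot m^\eps\bar y .
\]
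For $s\ge0$ we have $s|s^\eps-1|\le\eps(1+s^2)$. Indeed, $s^\eps-1\le\eps(s-1)$ for
$s\ge1$, and $1-s^\eps\le\eps|\log s|$ for $0<s<1$. Taking $s=|y|/m$ where $m>0$ and
using $\overline{s^2}=1$, we get
\[
\big|\overline{(|y|^\eps-m^\eps)y}\big|\le2\eps\,m^{1+\eps}.
\]
So the first integral is at most $2\eps\int|\g p_0|m^{1+\eps}$ in absolute value.
In the second one we replace $m^\eps$ by $(m^2+\delta)^{\eps/2}$ and integrate by parts.
Since $\di\bar y=0$ and $|\bar y|\le m$,
\[
\big|\di[(m^2+\delta)^{\eps/2}\bar y]\big|\le\eps\,m^\eps|\g m|\le\eps\,m^{\eps/2}d .
\]
Letting $\delta\to0$ we bound the second integral by $\eps\int|p_0|m^{\eps/2}d$.
It remains to use \eqref{two}.
\end{proof}

Next we estimate $\|m\|_r$ in such a way that the coefficient of $D_\eps$ involves only
the energy carried by large velocities.

\begin{lemma}\label{le:tail}
If $K>0$, $\|y\|\le K$ and $\int_{\{|y|>K\}}|y|^2\le\eta^2$, then
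\[
\|m\|_r^r\le C\eta^2D_\eps+CK^\eps\|m\|_4^4 .
\]
\end{lemma}
\begin{proof}
The set $\Omega=\{m>2K\}\subset\T^2$ has measure at most $1/4$. On $\Omega$ we have
$m^2\le m^2/4+\overline{|y|^2\mathbf 1_{|y|>K}}$, so $\int_\Omega m^2\le\frac43\eta^2$.
The function $\psi=(m^{r/2}-(2K)^{r/2})_+$ vanishes outside $\Omega$. The two-dimensional
Sobolev--Poincar\'e inequality and \eqref{md} thus give
\[
\|\psi\|\le C\|\g\psi\|_1\le C\int_\Omega m\cdot m^{\eps/2}|\g m|\le C\eta\|d\| .
\]
Finally, $m^r\le2\psi^2$ where $m>4K$, and $m^r\le(4K)^\eps m^4$ elsewhere.
\end{proof}

\subsubsection{$L_4$-estimate}
\begin{proposition}\label{pr:L4}
Let $J=[0,T]$ and $u$ be as in Lemma~\ref{le:lin}. Let
$y\in L_2(J;H^2)\cap H^1(J;L_2)$ be a periodic field with zero mean and $\di\bar y=0$
which satisfies
\begin{equation}\label{yeq}
y_t+u\cdot\gz y-\Dz y+\g p_0=g+\di_{x,z}F,
\end{equation}
where $p_0$ is given by \eqref{p0}. Put $\phi=\|g\|+\|F\|_4$. Assume that
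$\|y\|_{\cE(J)}\le R$ and $\int_J\phi^4dt\le M^4$ with $R,M\ge1$. Then
\[
\|y(t)\|_4\le e^{CR}\big(M^2+t^{-1/2}\big),\qquad0<t\le T .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: choice of a time interval.}
Fix $t_1\in(0,T]$ and put $\tau=\min\{t_1,M^{-4}\}$ and $K_0=R/\tau$. Note that
$K_0\ge R$ and $K_0\ge M^2$. Choose $t_0\in[t_1-\tau,t_1)$ with
$\|\gz y(t_0)\|^2\le R^2/\tau$, and let $J_0=[t_0,t_1]$. Then
$\|y(t_0)\|_4^2\le CR^2/\tau$ and $\int_{J_0}\phi^2dt\le1$. Interpolation between the
exponents $2$ and $4$ gives
\begin{equation}\label{data}
\|y(t_0)\|_{2+\eps}^{2+\eps}\le\|y(t_0)\|^{2-\eps}\|y(t_0)\|_4^{2\eps}\le CR^2K_0^\eps,
\qquad\int_{J_0}\phi^{2+\eps}dt\le M^{2\eps}\le K_0^\eps .
\end{equation}
We call a pair $(K,\eta)$ \emph{admissible} if $K\ge K_0$ and
\[
\int_{\{|y(t)|>K\}}|y(t)|^2\le\eta^2\quad\text{for all }t\in J_0 .
\]

\emph{Step 2: an estimate in $L_{2+\eps}$.}
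We claim that there are constants $0<c_0\le1\le C_1$ such that
\begin{equation}\label{step}
\sup_{J_0}\|y\|_{2+\eps}^{2+\eps}\le C_1K^\eps R^2(1+\eps^2R^2)
\end{equation}
whenever $(K,\eta)$ is admissible, $0<\eps\le2$ and $\eps\eta\le c_0$.

Test \eqref{yeq} with $|y|^\eps y$. The drift term vanishes, and the viscous term is at
least $D_\eps$. By Lemmas~\ref{le:press}, \ref{le:tail} and the H\"older inequality,
\begin{multline*}
\frac1{2+\eps}\frac d{dt}\|y\|_{2+\eps}^{2+\eps}+D_\eps
\le C_0\eps\eta D_\eps+C\eps K^{\eps/2}\|m\|_4^2D_\eps^{1/2}\\
+\phi\|y\|_6^{1+\eps}+C\phi\|y\|_6^{\eps/2}D_\eps^{1/2}.
\end{multline*}
We take $c_0=\min\{1,1/(2C_0)\}$. The inequality
$\|\chi\|_6\le C(\|\gz\chi\|+\|\chi\|_1)$ for $\chi=|y|^{1+\eps/2}$ shows that
$\|y\|_6^{2+\eps}\le C(D_\eps+R^{2+\eps})$. Moreover, for every $\delta>0$,
\[
\phi\|y\|_6^{1+\eps}+\phi^2\|y\|_6^\eps\le\delta\|y\|_6^{2+\eps}+C_\delta\phi^{2+\eps}.
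\]
So all terms containing $D_\eps$ can be absorbed, and
\[
\frac d{dt}\|y\|_{2+\eps}^{2+\eps}\le
C\eps^2K^\eps\|m\|_4^4+C\phi^{2+\eps}+CR^{2+\eps}.
\]
By \eqref{lady}, $\int_{J_0}\|m\|_4^4dt\le CR^4$. Integrating and using \eqref{data} we
obtain \eqref{step}.

\emph{Step 3: iteration.}
Put $\eta_j=2^{-j}R$, and let $n$ be the first index with $\eta_n\le c_0/2$.
The pair $(K_0,\eta_0)$ is admissible. Suppose that $j<n$ and that $(K_j,\eta_j)$ is
admissible. Set
\[
\eps_j=\frac{c_0}{\eta_j}=\frac{c_02^j}R<2,\qquad
K_{j+1}=K_j\,(8C_116^j)^{1/\eps_j}.
\]
By \eqref{step}, on $J_0$ we have
\[
\int_{\{|y|>K_{j+1}\}}|y|^2\le K_{j+1}^{-\eps_j}\|y\|_{2+\eps_j}^{2+\eps_j}
\le\frac{C_1R^2(1+4^j)}{8C_116^j}\le\eta_{j+1}^2 .
\]
Thus $(K_{j+1},\eta_{j+1})$ is admissible. By induction so is $(K_n,\eta_n)$, and
\[
\log\frac{K_n}{K_0}\le\frac R{c_0}\sum_{j\ge0}2^{-j}\log(8C_116^j)\le CR .
\]
For this last pair we may take $\eps=2$ in \eqref{step}. This gives
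$\|y(t_1)\|_4^4\le5C_1R^4K_n^2\le e^{CR}\tau^{-2}$.
\end{proof}

\subsubsection{$L_\infty$- and $H^1$-estimates}
To treat \eqref{abs} and \eqref{sde} together, we take a function $Z\in C([0,T];W_4)$ and
consider the equation
\begin{equation}\label{shift}
Y_t+AU+B(U,U)+\cL U=G,\qquad U=Y+Z .
\end{equation}
The deterministic case is $Z=0$.

\begin{proposition}\label{pr:H1}
Let $Y$ be a strong solution of \eqref{shift} on $[0,T]$, $T\le1$, and let
\[
\Gamma=\Big(2+|f|+T^{-1}+\cG+\sup_{[0,T]}\|Z\|_{W_4}\Big)\exp\|Y\|_{\cE([0,T])} .
\]
Then
\[
\sup_{[3T/4,T]}\big(\|Y\|_\infty+\|Y\|_{W_1}\big)+\int_{3T/4}^T\|Y\|_{W_2}^2dt\le\Gamma^C .
\]
\end{proposition}
\begin{proof}
Since $\Gamma\ge2$, constant factors can be included in $\Gamma^C$. Write $Y=(y;\beta)$,
let $\zeta=v-y$ be the velocity component of $Z$, and let $u$ be the full velocity of $U$.

\emph{Step 1: the $L_4$ norm.}
We have $W_4\subset C^2$ and
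\[
u\cdot\gz Z=v\cdot\g Z+Iv\cdot\g Z_z-\sum_{i=1}^2\pd_i\big[(Iv^i)Z_z\big].
\]
Hence \eqref{shift} can be written as
\begin{equation}\label{Yeq}
Y_t+u\cdot\gz Y-\Dz Y+(\g p;0)=g_0+\di F_0-(\g Ib;0),
\end{equation}
where $\|g_0\|\le\Gamma^C$ and $|F_0|\le\Gamma^C\col v$. Let $\Phi$ be the velocity
component of the right-hand side. We average the velocity equation in $z$ and apply
$\g\Delta^{-1}\di$. Since $\overline{u\cdot\gz y}=\sum_i\pd_i\overline{v^iy}$ and
$\di\bar y=0$, this gives
\[
\g p=\g p_0+\g\Delta^{-1}\di\Big[\bar\Phi-\sum_i\pd_i\overline{\zeta^iy}\Big].
\]
The operator $\g\Delta^{-1}\di$ commutes with $\pd_i$ and is bounded in $L_2(\T^2)$ and
$L_4(\T^2)$. Therefore $y$ satisfies \eqref{yeq} with
\begin{equation}\label{gF}
\|g\|\le\Gamma^C,\qquad\|F\|_4\le\Gamma^C\big(1+\|\col Y\|_4\big).
\end{equation}
By \eqref{lady}, Proposition~\ref{pr:L4} applies with $M=\Gamma^C$ and
$R=1+\|Y\|_{\cE([0,T])}$. Thus $\|y\|_4\le\Gamma^C$ on $[T/8,T]$.

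\emph{Step 2: the $L_\infty$ norm.}
Now $\|F_0\|_4\le\Gamma^C$ on $[T/8,T]$. Estimate \eqref{lin2} for the buoyancy component
of \eqref{Yeq} gives $\|\beta\|_\infty\le\Gamma^C$ on $[T/4,T]$. On this interval
$\|F\|_4\le\Gamma^C$ by \eqref{gF}. Put $h(s)=\sup_{[s,T]}\|y\|_\infty$. We apply
\eqref{lin2} to \eqref{yeq}, treating $\g p_0$ as a source in divergence form. For
$T/4\le s<s'\le T$ we get
\[
h(s')\le\Gamma^C(s'-s)^{-3/4}+C\sup_{[s,T]}\|p_0\|_{7/2}.
\]
Since $\|p_0\|_{7/2}\le C\|\col y\|_7^2\le C\|y\|_{H^1}^2$, the number $h(3T/8)$ is
finite. We also have
\[
\|p_0\|_{7/2}\le C\|y\|_7^2\le C\|y\|_4^{8/7}\|y\|_\infty^{6/7}.
\]
With $s_j=(3+2^{-j})T/8$ the Young inequality yields
\[
h(s_j)\le\tfrac12h(s_{j+1})+2^{3j/4}\Gamma^C,\qquad j\ge0 .
\]
Iterating, we find $h(T/2)\le\Gamma^C$. So $\|Y\|_\infty\le\Gamma^C$ on $[T/2,T]$.

\emph{Step 3: the $H^1$ norm.}
We integrate by parts as in \cite{CLT}, and as in \cite{Kash} we avoid the Gronwall lemma.
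Let $\hat u=(y;-I\di y)$. If $\pd$ is one of $\pd_1,\pd_2,\pd_z$ and $Y$ is smooth, then
\[
(B(Y,Y),\pd^2Y)=-(\pd\hat u\cdot\gz Y,\pd Y)=(\pd\hat u\cdot\gz\pd Y,Y).
\]
For $\pd=\pd_z$ we use $|\pd_z\hat u|\le C|\gz y|$. For $\pd=\pd_i$ the vertical component
of $\pd_i\hat u$ is bounded in $L_2$ by $C\|AY\|$, and it multiplies $\pd_iY_z$.
By density, for all $Y\in W_2$,
\begin{equation}\label{tri}
\begin{aligned}
|(B(Y,Y),Y_{zz})|&\le C\|Y\|_\infty\|Y\|_{W_1}\|\gz Y_z\|,\\
|(B(Y,Y),AY)|&\le C\|Y\|_\infty\big(\|Y\|_{W_1}+\|\gz Y_z\|\big)\|AY\| .
\end{aligned}
\end{equation}
We rewrite \eqref{shift} as
\begin{equation}\label{Heq}
Y_t+AY+B(Y,Y)=H\equiv G-AZ-\cL U-B(U,Z)-B(Z,Y).
\end{equation}
Here $\|H\|\le\Gamma^C(1+\|Y\|_{W_1})$. Testing with $-Y_{zz}$ and with $AY$, we obtain on
$[T/2,T]$
\begin{align*}
\frac d{dt}\|Y_z\|^2+\|\gz Y_z\|^2&\le\Gamma^C\big(1+\|Y\|_{W_1}^2\big),\\
\frac d{dt}\|Y\|_{W_1}^2+\|AY\|^2&\le\Gamma^C\big(1+\|Y\|_{W_1}^2+\|\gz Y_z\|^2\big).
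\end{align*}
Since $\int_0^T\|Y\|_{W_1}^2dt\le\Gamma^2$, there is $t_0\in[T/2,3T/4]$ with
$\|Y(t_0)\|_{W_1}\le\Gamma^C$. It remains to integrate the first inequality from $t_0$,
and then the second.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:ball}}
Let $Z=0$, so that $Y=U$ is a global solution. We show that
\begin{equation}\label{W2}
\|U(T)\|_{W_2}\le\Gamma^C .
\end{equation}
We do this by estimating $U_t$, as in \cite{JuTemam,ju15}. To avoid a second exponential,
we first find a time interval of length $\Gamma^{-C}$ on which the Gronwall factor for
$U_t$ is bounded by a constant.

The function $\Theta=U_z\in\cE([3T/4,T])$ satisfies
\[
\Theta_t+u\cdot\gz\Theta-\Dz\Theta
=-\di_{x,z}(u_z\otimes U)+\pd_z[G-(fv^\perp;0)]-(\g b;0).
\]
The right-hand side has the form $\di_{x,z}F$ with
\[
\|F\|\le C\big(\|U\|_\infty\|U\|_{W_1}+\cG+(1+|f|)\|U\|\big).
\]
By Proposition~\ref{pr:H1} and \eqref{bil}, there is $\Lambda=\Gamma^C$ such that
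\[
\sup_{[3T/4,T]}\big(\|U\|_{W_1}+\|F\|\big)+\int_{3T/4}^T\|U_t\|^2dt\le\Lambda .
\]
Put $\sigma=T/(8\Lambda^2)$ and $\tau=\sigma^5$. On $[T-2\sigma,T]$ we use
Lemma~\ref{le:lin} to write $\Theta=\Theta_1+\Theta_2$, where $\Theta_1$ solves the
equation without a source and $\Theta_2(T-2\sigma)=0$. Then
$\|\Theta_1\|_\infty\le C\sigma^{-3/4}\Lambda$ on $[T-\sigma,T]$, and
$\|\Theta_2\|_{\cE([T-2\sigma,T])}^2\le C\sigma\Lambda^2$. By \eqref{lady},
\begin{equation}\label{short}
\int_{T-\tau}^T\big(\|U\|_{W_1}^4+\|\col{U_z}\|_4^4\big)dt
\le C\Lambda^4\big(\tau+\tau\sigma^{-3}+\sigma^2\big)\le C .
\end{equation}

If $U_*$ is another strong solution, then $\xi=U_*-U$ satisfies
\begin{equation}\label{diff}
\xi_t+A\xi=\mathcal N\equiv-B(U_*,\xi)-B(\xi,U)-\cL\xi .
\end{equation}
We have $(B(U_*,\xi),\xi)=0$ and $|(\cL\xi,\xi)|\le C\|\xi\|\|\xi\|_{W_1}$. Moreover,
\begin{align*}
|(B(\xi,U),\xi)|&\le\|U\|_{W_1}\|\xi\|_4^2+C\int_{\T^2}\col{\g\xi}\col{U_z}\col\xi\\
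&\le C\big(\|U\|_{W_1}+\|\col{U_z}\|_4\big)\|\xi\|^{1/2}\|\xi\|_{W_1}^{3/2}.
\end{align*}
Consequently,
\begin{equation}\label{uniq}
\frac d{dt}\|\xi\|^2\le C\big(1+\|U\|_{W_1}^4+\|\col{U_z}\|_4^4\big)\|\xi\|^2 .
\end{equation}
By \eqref{short}, $\|\xi(t)\|\le C\|\xi(s)\|$ for $T-\tau\le s\le t\le T$. We take
$U_*=U(\cdot+h)$, divide by $h$ and let $h\downarrow0$. This gives
$\|U_t(t)\|\le C\|U_t(s)\|$ for almost all such $s$ and $t$. Averaging in $s$, we obtain
\[
\|U_t(t)\|^2\le C\Lambda/\tau\le\Gamma^C\quad\text{for a.e. }t\in[T-\tau/2,T].
\]
For these $t$ the element $\Psi=AU+B(U,U)=G-\cL U-U_t$ satisfies $\|\Psi\|\le\Gamma^C$.
Pairing $\Psi$ with $-U_{zz}$ and with $AU$ and using \eqref{tri}, we get
\begin{align*}
\|\gz U_z\|&\le\|\Psi\|+C\|U\|_\infty\|U\|_{W_1},\\
\|AU\|&\le\|\Psi\|+C\|U\|_\infty\big(\|U\|_{W_1}+\|\gz U_z\|\big).
\end{align*}
Thus $\|AU(t)\|\le\Gamma^C$ for a.e.\ $t\in[T-\tau/2,T]$. Continuity in $W_1$ and weak
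lower semicontinuity of the $W_2$ norm give \eqref{W2}.

For $t>0$ we apply \eqref{W2} on $[t-T,t]$ with $T=\min\{t,1\}$ and bound $\Gamma$ by means
of \eqref{en}. This proves \eqref{ball}. By \eqref{en}, the set
$\sB=\{U\in W_1:\|U\|\le1+C\cG\}$ absorbs all $L_2$-bounded subsets of $W_1$. Hence
$\sD=\bigcup_{t\ge1}S_t\sB$ has the required properties. \qed

\subsection{Squeezing estimate}
We prove Theorem~\ref{th:main}. Let $\xi$ be the difference of two trajectories in $\sD$.
It satisfies \eqref{diff}. If $C_*$ is large enough, then \eqref{bil} and
Theorem~\ref{th:ball} give
\[
\|\mathcal N\|^2\le\al^{1/2}\|\xi\|_{W_{3/2}}^2\le\al^{1/2}\|\xi\|_{W_1}\|\xi\|_{W_2}.
\]
Testing \eqref{diff} with $A\xi$, we find
\[
\frac d{dt}\|\xi\|_{W_1}^2+\|\xi\|_{W_2}^2\le\|\mathcal N\|^2
\le\frac12\|\xi\|_{W_2}^2+\frac\al2\|\xi\|_{W_1}^2 .
\]
Hence
\begin{equation}\label{lip2}
\|\xi(t)\|_{W_1}^2+\frac12\int_0^t\|\xi\|_{W_2}^2ds\le e^{\al t/2}\|\xi(0)\|_{W_1}^2,
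\end{equation}
which contains \eqref{lip}. Let $\la=\la_{N+1}$. Testing with $AQ_N\xi$ gives
\[
\frac d{dt}\|Q_N\xi\|_{W_1}^2+\la\|Q_N\xi\|_{W_1}^2\le\|\mathcal N\|^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{lip2},
\begin{align*}
\int_0^te^{-\la(t-s)}\|\mathcal N\|^2ds
&\le\Big(\frac\al{2\la}\Big)^{1/2}\sup_{[0,t]}\|\xi\|_{W_1}
\Big(\int_0^t\|\xi\|_{W_2}^2ds\Big)^{1/2}\\
&\le\Big(\frac\al\la\Big)^{1/2}e^{\al t/2}\|\xi(0)\|_{W_1}^2 .
\end{align*}
This proves \eqref{sq0}. At $t=1/\al$ the bracket in \eqref{sq0} is at most
$3(\al/\la)^{1/4}$. So \eqref{sq} holds as soon as $\la_{N+1}\ge81\al q^{-4}$, and this is
true for some $N\le C\al^{3/2}q^{-6}$. \qed

\subsection{Lower bounds}
To prove Theorem~\ref{th:low} we count unstable directions of an equilibrium, following
Babin and Vishik \cite{BV}. The inviscid instability used in Step~1 is the one behind the
ill-posedness of the hydrostatic Euler equations \cite{Renardy}. Step~2 is a standard
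compactness argument, cf.\ \cite{ABC}. A bar still denotes the vertical mean.

Let $\varphi(z)=\tanh(n\cos(2\pi z/L_3))$. This function is even, and
$\varphi(z+L_3/2)=-\varphi(z)$. Hence $\bar\varphi=0$, and for $\gamma>0$
\[
\overline{(\varphi-i\gamma)^{-2}}
=\overline{(\varphi^2-\gamma^2)(\varphi^2+\gamma^2)^{-2}}
\to\frac{1-\gamma^2}{(1+\gamma^2)^2}\qquad(n\to\infty).
\]
By the intermediate value theorem we can fix $n$ and $\gamma\in(1/2,2)$ such that
\begin{equation}\label{disp}
\overline{(\varphi-i\gamma)^{-2}}=0 .
\end{equation}
For $a>0$ the state $U^a$ with $v=(a\varphi;0)$ and $b=0$ is an equilibrium for
$G_f=a(-\varphi'';f\varphi)$, $G_b=0$. For fixed $f$, the number $\cG$ is a constant
multiple of $a$.

Let $k=(k_1;k_2)$ be a horizontal wave vector with $k_1>0$ and $|k_2|\le k_1$. Put
$e=k/|k|$, $h=1/(ak_1)$ and $s=k_2/k_1$. We consider perturbations with zero buoyancy and
with velocity $e^{ik\cdot x}(\xi_1(z)e+\xi_2(z)e^\perp)$. Here $\xi=(\xi_1;\xi_2)$ belongs
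to the space $X$ of even periodic complex $L_2$ pairs with $\bar\xi_1=0$. The vertical
velocity is $-i|k|e^{ik\cdot x}I\xi_1$, and $(1;0)=(k_1e-k_2e^\perp)/|k|$. Therefore the
linearization of \eqref{abs} at $U^a$ reads
\[
\xi_t=\big[-|k|^2+ak_1(\mathcal M_h+\mathcal K_s)\big]\xi,
\]
where
\[
\mathcal M_h\xi=h\xi''-\Pi_0\big[i\varphi\xi+hf(-\xi_2;\xi_1)\big],\qquad
\mathcal K_s\xi=i\,\Pi_0\big[\varphi'I\xi_1\,(1;-s)\big],
\]
and $\Pi_0$ subtracts the mean from the first component.

\emph{Step 1: $\gamma$ is an eigenvalue of $\mathcal M_0+\mathcal K_s$.}
The function $\psi=(\varphi-i\gamma)I[(\varphi-i\gamma)^{-2}]$ is odd. It is periodic by
\eqref{disp}, and $(\varphi-i\gamma)\psi'-\varphi'\psi=1$. Substitution shows that
\[
\xi_1=\psi',\qquad\xi_2=-s\,\varphi'\psi/(\varphi-i\gamma)
\]
is an eigenvector in $X$.

\emph{Step 2: there is $h_0>0$ such that for $0<h\le h_0$ and $|s|\le1$ the operator
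$\mathcal M_h+\mathcal K_s$ has an eigenvalue in the disc $|\la-\gamma|\le\gamma/2$.}
The operator $\mathcal M_h$ is the sum of $h\pd_z^2$ and a bounded skew-adjoint operator.
So $\|(\la-\mathcal M_h)^{-1}\|\le1/\operatorname{Re}\la$ for $\operatorname{Re}\la>0$.
As $h\to0$ these resolvents converge strongly to $(\la-\mathcal M_0)^{-1}$, because
$\mathcal M_0$ is bounded and $\mathcal M_h\xi\to\mathcal M_0\xi$ for smooth $\xi$.
The operators $\mathcal K_s$ are compact and depend continuously on $s$. Put
\[
\mathcal T_{h,s}(\la)=1-(\la-\mathcal M_h)^{-1}\mathcal K_s .
\]
This operator is analytic in $\la$, and it is invertible exactly when $\la$ is not an
eigenvalue of $\mathcal M_h+\mathcal K_s$.

Suppose that the claim fails along a sequence $h_j\to0$, $s_j\to s$. By the above,
$\mathcal T_{h_j,s_j}\to\mathcal T_{0,s}$ in norm, uniformly on the disc. Since
$\mathcal T_{0,s}(\la)$ is invertible for large $\la$, the analytic Fredholm theorem shows
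that it is invertible on a small circle around $\gamma$. For large $j$ the inverses
$\mathcal T_{h_j,s_j}^{-1}$ are uniformly bounded on this circle. They are analytic inside
it, so they are uniformly bounded at $\gamma$. Then $\mathcal T_{0,s}(\gamma)$ is
injective, contrary to Step~1.

\emph{Step 3: counting.}
If $a$ is large, then $h\le h_0$ for all $k$ under consideration. For each such $k$ with
$k_1<a/8$ the linearization has an eigenvalue with real part at least $ak_1/4-2k_1^2>0$.
There are at least $ca^2$ such vectors $k$, so the unstable subspace $E^+$ has dimension at
least $ca^2$. By \eqref{bil}, Theorem~\ref{th:um} applies in $W_{3/2}$. The unstable
manifold consists of points of bounded complete trajectories, and hence lies in $\Ac$.
This proves the first assertion.

Assume now that \eqref{sq} holds on $\Ac$. Differentiating along the unstable manifold at
$U^a$, we get
\[
\|Q_NS_T'(U^a)\xi\|_{W_1}\le q\|\xi\|_{W_1},\qquad\xi\in E^+ .
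\]
Take $k=(k_1;0)$ with $a/16\le k_1<a/8$. Let $E_k\subset E^+$ be spanned by the real and
imaginary parts of the corresponding unstable eigenfunction. This space is invariant under
$S_T'(U^a)$. If $\la_N<k_1^2$, then $Q_N$ is the identity on $E_k$, so $S_T'(U^a)$ is a
strict contraction of $E_k$. This is impossible. Hence $\la_N\ge a^2/256$ and
$N\ge ca^3$. \qed

\subsection{Moment estimates}\label{sect:mom}
We prove Corollary~\ref{co:mom}. Equation \eqref{sde} is solved path by path in the form
\eqref{shift}. By \eqref{bil} and maximal regularity for $A$, the contraction principle in
$L_4(0,T;W_{3/2})$ gives a local strong solution. It depends continuously on $U_0$ and on
the path $Z$, and it can be continued as long as its norm in this space is finite.
It is unique by \eqref{uniq}. Testing \eqref{Heq} with $Y$ shows that the energy norm of
$Y$ stays bounded on bounded time intervals. So Proposition~\ref{pr:H1} excludes blow-up,
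and the solutions form a Markov process in $W_1$.

Below, constants may depend on $f$, $\cG$ and the law of $Z$. The It\^o formula replaces
\eqref{en0} by
\[
dE+\|U\|_{W_1}^2dt\le C_2\,dt+d\mathsf M,\qquad d[\mathsf M]\le C_2\|U\|_{W_1}^2dt,
\]
where $\mathsf M$ is a continuous local martingale. Let $\varrho=1/C_2$. The drift of
$e^{\varrho E}$ is at most
\[
\varrho e^{\varrho E}\big(C_2-\tfrac12\|U\|_{W_1}^2\big)\le C-e^{\varrho E}.
\]
After localization this gives
\begin{equation}\label{exp1}
\mathbb E\,e^{\varrho E(t)}\le e^{-t}e^{\varrho E(0)}+C .
\end{equation}
Put
\begin{align*}
\Xi_t&=\sup_{t\le s\le t+1}\Big[E(s)-E(t)+\frac12\int_t^s\|U\|_{W_1}^2ds'\Big],\\
Z_t^*&=\sup_{0\le s\le1}\|Z(t+s)-Z(t)\|_{W_4}.
\end{align*}
The exponential supermartingale inequality yields
$\mathbb P(\Xi_t>C_2+\ell)\le e^{-\varrho\ell}$ for $\ell>0$. By the Fernique theorem,
$(Z_t^*)^2$ has a finite exponential moment, which does not depend on $t$.

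We apply Proposition~\ref{pr:H1} on $[t,t+1]$ with $Z-Z(t)$ in place of $Z$. Since
$\|U\|_{\cE([t,t+1])}^2\le C(E(t)+\Xi_t)$, we obtain
\[
\log^2(1+X_{t+1})\le C\big(1+E(t)+\Xi_t+(Z_t^*)^2\big).
\]
This is where the linear exponent in Proposition~\ref{pr:L4} is needed. For small $\delta$,
estimate \eqref{mom} now follows from \eqref{exp1} and the H\"older inequality.

Let $\mu$ be stationary and let $U_0$ have the law $\mu$. For $n\ge1$ the number
\[
\mathbb E_\mu\min\big\{n,\exp[\delta\log^2(1+X_t)]\big\}
\]
does not depend on $t\ge1$. By \eqref{mom} it is at most
\[
\int\min\big\{n,\,C'(1+e^{-t}e^{C'\|U_0\|^2})\big\}\mu(dU_0).
\]
Letting $t\to\infty$ and then $n\to\infty$, we get
$\mathbb E_\mu\exp[\delta\log^2(1+X_1)]\le C'$. It remains to note that $U(1)$ has the law
$\mu$, that $\int\|U\|_{W_2}^2d\mu\le4\,\mathbb E_\mu X_1$ by stationarity, and that
$\|\gz u\|\le C\|U\|_{W_2}$. \qed

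\appendix
\section{Appendix: drift-diffusion estimates and unstable manifolds}

\begin{proof}[Proof of Lemma~\ref{le:lin}]
If $\theta\in L_\infty(J;L_2)\cap L_2(J;H^1)$, then $u\theta\in L_2(J\times\cO)$ by
\eqref{lady}. So a solution in this class has $\theta_t\in L_2(J;H^{-1})$. The equation can
then be tested with Lipschitz functions of $\theta$, and the drift term vanishes. This
gives \eqref{lin1} and uniqueness. Existence follows by the Galerkin method.
By linearity it suffices to prove \eqref{lin2} in two cases.

Let $g=0$ and $F=0$. The $L_1$ norm of a solution does not increase. The energy identity
and the Nash inequality $\|\theta\|^{10/3}\le C\|\theta\|_{H^1}^2\|\theta\|_1^{4/3}$ give,
as in \cite{Nash}, $\|\theta(t)\|\le Ct^{-3/4}\|\theta_0\|_1$. The adjoint problem has the
same form, so duality yields $\|\theta(t)\|_\infty\le Ct^{-3/4}\|\theta_0\|$.

Let $\theta_0=0$ and $M=\sup_J(\|g\|+\|F\|_{7/2})<\infty$. For $k\ge0$ put
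$\theta_k=(\theta-k)_+$, let $\omega_k(t)$ be the measure of $\{\theta(t)>k\}$, and let
$\chi(k)=\int_J\omega_k^{3/7}dt$. We have
\[
|(g,\theta_k)|\le CM\omega_k^{1/3}\|\theta_k\|_{H^1},\qquad
|(F,\gz\theta_k)|\le M\omega_k^{3/14}\|\gz\theta_k\| .
\]
So testing with $\theta_k$ gives $\|\theta_k\|_{\cE(J)}^2\le CM^2\chi(k)$. Take $r=46/21$
and $s=46/9$. Then $2/r+3/s=3/2$, whence $\cE(J)\subset L_r(J;L_s)$, and $r/s=3/7$.
For $l>k$ it follows that
\[
(l-k)^r\chi(l)\le\int_J\|\theta_k\|_s^r\,dt\le(CM)^r\chi(k)^{r/2}.
\]
Since $r/2>1$ and $\chi(0)\le1$, the iteration of Stampacchia \cite{Stamp} over the levels
$k_*(1-2^{-j})$ shows that $\chi(k_*)=0$ for $k_*=CM$ with $C$ large enough.
The same argument applies to $-\theta$.
\end{proof}

We used the following form of the unstable manifold theorem.

\begin{theorem}[see \cite{Henry,BV}]\label{th:um}
Let $A$ be a positive self-adjoint operator with compact resolvent in a Hilbert space $H$.
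Let $0\le\vartheta<1$, and let $\mathcal F:D(A^\vartheta)\to H$ be of class $C^2$. Let $U^a$
be an equilibrium of $U_t+AU=\mathcal F(U)$, and let $E^+$ be the finite-dimensional
spectral subspace of $\mathcal A=-A+\mathcal F'(U^a)$ corresponding to
$\operatorname{Re}\la>0$. Then there is a $C^1$ manifold in $D(A^\vartheta)$ of dimension
$\dim E^+$, tangent to $E^+$ at $U^a$, each point of which lies on a solution that is
defined for all $t\le0$ and tends to $U^a$ as $t\to-\infty$. The time-$T$ map is
differentiable at $U^a$ in $D(A^\vartheta)$, with derivative $e^{T\mathcal A}$.
\end{theorem}

\end{document}
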